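\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\def\bC{\mathbb{C}} \def\bZ{\mathbb{Z}} \def\bK{\mathbb{K}}
\def\bV{\mathbb{V}} \def\bP{\mathbb{P}}
\def\A{\mathcal{A}} \def\cB{\mathcal{B}} \def\cC{\mathcal{C}}
\def\cF{\mathcal{F}} \def\cH{\mathcal{H}} \def\cK{\mathcal{K}}
\def\cM{\mathcal{M}} \def\cN{\mathcal{N}} \def\cP{\mathcal{P}}
\def\cT{\mathcal{T}} \def\cZ{\mathcal{Z}}
\def\sB{\mathsf{B}} \def\sP{\mathsf{P}}
\def\fg{\mathfrak{g}} \def\fp{\mathfrak{p}} \def\fm{\mathfrak{m}}
\def\s{\sigma} \def\smod{\sigma_{\mathrm{mod}}}
\def\ev{\mathrm{ev}} \def\coev{\mathrm{coev}} \def\pr{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext} \DeclareMathOperator{\tr}{tr}
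\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Twisted cyclic homology of regular quantum conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{MSC 2020: 16E40, 17B37, 19D55, 58B34}
\centerline{Keywords: twisted homology, quantum conjugacy class, Podle\'s sphere}

\begin{abstract}
The nonstandard Podle\'s spheres are the rank one case of the quantised regular
semisimple conjugacy classes of a complex semisimple group. We determine the twisted
Hochschild and cyclic homology of these algebras in every rank and degree, for every
twist from the maximal torus. The Hochschild groups are given by the weight filtration
on the cohomology of explicit classical varieties. The twists that avoid the dimension
drop are the shifts of the modular automorphism by dominant weights. For every twist,
the dimension of periodic cyclic homology is the order of the Weyl group.
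\end{abstract}

\section{Introduction}

The Hochschild homology of a quantum space usually vanishes well below the classical
dimension \cite{ft}. The twisted theory of Kustermans, Murphy and Tuset \cite{kmt} can
restore the missing degrees \cite{hk,bz}. Hadfield \cite{had}, building on \cite{mnw},
computed it for the Podle\'s spheres. His main result \cite[Theorem 4.6]{had} is that
$HH_2^\s$ is one-dimensional if $\s$ is a positive power of the modular automorphism,
and zero otherwise. Twisted Poincar\'e duality for these spheres was later proved in
\cite{kr,lsw}. In higher rank, Matassa \cite{mat} found nonzero classes of degree two
on the standard quantum flag manifolds. For central quotients of classical enveloping
algebras, see \cite{so96,es}.

Here we treat the higher rank versions of the nonstandard spheres. Let $\fg$ be a
complex semisimple Lie algebra with root system $\Phi$, weight lattice $P$, Weyl group
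$W$ and $N$ positive roots. Put $T=\Hom(P,\bC^\times)$, and write $t^\lambda$ for the
value of $t\in T$ at $\lambda$. Fix a real $q>0$, $q\neq1$, and let $q^\xi\in T$ be the
point $\lambda\mapsto q^{(\xi,\lambda)}$. Call $\chi\in T$ \emph{regular} if its
stabiliser in $W$ is trivial. For such $\chi$, let $\A=\A(\chi)$ be the quotient of the
locally finite part of $U_q(\fg)$ by the central character $\chi$. It quantises the
conjugacy class of $\chi$, which has dimension $2N$ (see \cite{mud}). The algebra $\A$
is graded by $\bZ\Phi$, so every $t\in T$ gives an automorphism $\s_t$, and twisted
homology splits into components of weight $\nu\in\bZ\Phi$.

To a pair $(t,\nu)$ we attach the following classical data. Put
\[
x_\pm=tq^{\pm\nu},\qquad
\Phi'=\{\alpha\in\Phi: x_+^\alpha\in q^{(\alpha,\alpha)\bZ}\}.
\]
Let $G'$ be the connected reductive group with maximal torus $T$ and root system
$\Phi'$. Let $W'$ be its Weyl group, $\sB$ its positive Borel subgroup, and
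$C\subset G'$ the conjugacy class of $\chi$. Suppose that $x_-\in W'x_+$. This orbit
has a unique point $x$ with $x^\alpha\in q^{(\alpha,\alpha)\bZ_{\leq0}}$ for all
positive $\alpha\in\Phi'$. The stabiliser of $x$ is a standard parabolic subgroup of
$W'$; let $\cP$ be the corresponding partial flag variety of $G'$. Let $u,v\in W'$ be
the shortest elements with $x_+=ux$ and $x_-=vx$, and let $\cP_u,\cP_v\subset\cP$ be
their Schubert cells. Finally put
\[
X=\{(g,y)\in C\times\cP_u: gy\in\cP_v\}.
\]

\begin{thm}\label{main}
If $x_-\notin W'x_+$, then $HH_*^{\s_t}(\A)_\nu=0$. Otherwise, for all $n$,
\[
HH_n^{\s_t}(\A)_\nu\;\cong\;
\Big(\bigoplus_j\gr_{j+n}H^j(X,\bC)\Big)^{\oplus[W:W']},
\]
where $\gr$ refers to Deligne's weight filtration. The dimension of this space does not
depend on $\chi$, and is zero for $n>\ell(u)+\ell(v)$.
\end{thm}

Hadfield's theorem then extends to every rank (Theorem \ref{top}): $HH_{2N}^{\s_t}(\A)$
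is one-dimensional if $\s_t=\smod\,\s_{q^{2\lambda}}$ with $\lambda\in P$ dominant, and
zero otherwise. We also compute cyclic homology by a finite-dimensional mixed complex
(Theorem \ref{mixed}). For every $t$ and $n\geq2N$, the group $HC_n^{\s_t}(\A)$ has
dimension $|W|$ if $n$ is even, and vanishes if $n$ is odd (Theorem \ref{periodic}).

We do not treat the analogues of two special cases in \cite{had}: the standard sphere,
and the extra automorphisms of the equatorial sphere. The assumption on $q$ is that of
our reference \cite{vy}. An automorphism of $\bC$ carries the results over to all
transcendental $q$.

Section \ref{s2} fixes the definitions. In section \ref{s3} we write the twisted
Hochschild complex in terms of intertwiners from a Verma module to a dual Verma module,
and resolve both by tilting modules. This follows the deformation method of Soergel
\cite{so90} and Fiebig \cite{fi}, and the resolutions are versions of Rouquier's
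complexes \cite{rou}. In section \ref{s4} we show that, for tilting modules, homology is
concentrated in degree zero and equals the equivariant cohomology of a smooth variety.
The main step reads one space as a categorical trace in two ways. It is suggested by the
two ways of cutting a torus into an annulus in skein theory \cite{bbj,gjv}, and by the
symmetry of the Etingof--Varchenko trace functions \cite{ev}. Traces of Soergel
categories, and weights on related varieties, are studied in \cite{ghw,tr}. Section
\ref{s5} deals with cyclic homology, and section \ref{s6} returns to rank one.

\section{Twisted Hochschild and cyclic homology}\label{s2}

Let $\s$ be an automorphism of a unital algebra $\A$. On $\A_n=\A^{\otimes(n+1)}$
consider the rotation
\begin{equation}\label{rot}
(a_0,\ldots,a_n)\mapsto(\s(a_n),a_0,\ldots,a_{n-1}).
\end{equation}
For $i<n$ the face $d_i$ multiplies $a_i$ and $a_{i+1}$. The face $d_n$ is the rotation
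followed by $d_0$, and the degeneracies insert $1$. This is a paracyclic module. Its
normalised complex carries $b=\sum(-1)^id_i$ and Connes' operator $B$, and by \cite{gj}
\begin{equation}\label{bB}
b^2=B^2=0,\qquad bB+Bb=1-\Theta,
\end{equation}
where $\Theta$ is the $(n+1)$-st power of the rotation. The groups $HH^\s_*(\A)$ and
$HC^\s_*(\A)$ are the Hochschild and cyclic homology of the mixed complex of
$\Theta$-coinvariants.

For $\s=\s_t$, the operator $\Theta$ acts in weight $\nu$ by $t^\nu$. The weights with
$t^\nu\neq1$ are $b$-acyclic by (\ref{bB}), so $HH_*^{\s_t}(\A)$ is the homology of
$(\A_*,b)$, as in \cite{hk}.

\section{The quantum conjugacy classes}\label{s3}

\subsection{\sc the algebras $\A(\chi)$ and their twists}

We use the conventions of \cite{vy}. Thus $U=U_q(\fg)$ has generators $E_i$, $F_i$ and
$K_\lambda$ $(\lambda\in P)$, and $E_i$ has coproduct
$E_i\otimes K_{\alpha_i}+1\otimes E_i$. Let $\cC$ be the ribbon category of
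finite-dimensional modules of type one, with objects denoted by $V,Y,L$. It has a
braiding $c$, a twist $\vartheta$ equal to $q^{(\lambda,\lambda+2\rho)}$ on the simple
module of highest weight $\lambda$, and maps
\[
\ev:Y^*Y\to\bC,\qquad \coev:\bC\to YY^*,\qquad \coev':\bC\to Y^*Y.
\]
Here and below we omit $\otimes$ between $U$-modules. The braidings $c_{Y,M}$ and
$c_{M,Y}$ are defined for every $U$-module $M$.

Let $\cF\subset U$ be the locally finite part for the adjoint action, and $Z$ the
centre of $U$. Define $\iota_Y:Y^*Y\to\cF$ by requiring the induced map $Y^*YM\to M$ to
be $(\ev\otimes1)(1\otimes(c_{M,Y}c_{Y,M})^{-1})$. We quote three results, due mainly
to Joseph and Letzter; see \cite{jo}, and \cite{vy} for our values of $q$.

\begin{itemize}
\item[(F1)] The maps $\iota_Y$, for $Y$ simple, give an isomorphism
$\bigoplus Y^*Y\cong\cF$.
\item[(F2)] $Z\cong\bC[T]^W$ acts on the Verma module of highest weight $\lambda$ by
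evaluation at its \emph{parameter} $q^{2(\lambda+\rho)}$. The element
$z_L=\iota_L\coev'(1)$ corresponds to the character of $L^*$.
\item[(F3)] $\Hom_U(V,\cF)$ is free over $Z$, of rank the dimension of the zero weight
space $V_0$. The annihilator in $\cF$ of a Verma module is generated by its
intersection with $Z$.
\end{itemize}
For $V=L^*L$, naturality of the braiding gives the usual formulae \cite{maj} for the
product $m$ of $\cF$:
\begin{equation}\label{product}
m(\iota_L\otimes\iota_Y)=\iota_{LY}(c_{Y^*,V}^{-1}\otimes1_Y),\qquad
m(\iota_Y\otimes\iota_L)=\iota_{LY}(1_{Y^*}\otimes c_{V,Y}^{-1}).
\end{equation}

We set $\A=\cF/\fm_\chi\cF$, where $\fm_\chi\subset Z$ is the maximal ideal of $\chi$.
The automorphism $\s_t$ multiplies an element of weight $\beta$ by $t^\beta$. On each
simple object of $\cC$, the invariant projection $\cF\to Z$ is a multiple of
$a\mapsto\tr(aK_{2\rho})$. So the invariant functional $h$ on $\A$ satisfies
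$h(aa')=h(a'\smod(a))$, with \emph{modular automorphism} $\smod=\s_{q^{2\rho}}$.

\subsection{\sc resolutions of verma modules}\label{verma}

Fix a unitary $\epsilon\in T$, a square root of it, and a coset $\Xi$ of $P$ in
$P\otimes\mathbb R$. The points $\epsilon q^{2\eta}$, $\eta\in\Xi$, all define the same
$\Phi'$, $W'$ and $G'$. The group $W'$ fixes $\epsilon$ and preserves $\Xi$. Choose
$\xi_0\in\Xi$, antidominant for $\Phi'$, with $\epsilon q^{2\xi_0}$ regular, and put
$\Lambda_0=W'\xi_0$.

Let $R$ be the ring of formal power series on $\mathrm{Lie}\,T$, so that weights are
linear forms in $R$, and let $\bK$ be its field of fractions. Let $\Delta(\eta)$ be the
Verma module over $R$ on whose generator $K_\lambda$ acts by
$\epsilon^{\lambda/2}q^{(\lambda,\eta-\rho)}\exp(\lambda/2)$. Let
$\nabla(\eta)=\Delta(\eta)^\vee$ be its contragredient. We work in the deformed
category $\mathcal O$ containing these modules. We use the basic theory of Verma
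modules \cite{jo,vy}, together with its formal consequences over $R$
(compare \cite{so90,fi}):

\begin{itemize}
\item[(O1)] Over a field, the Verma module with parameter $y$ is simple unless
$y^\alpha=q^{n(\alpha,\alpha)}$ for a root $\alpha>0$ and an integer $n>0$. In that
case it has a unique Verma submodule of highest weight lower by $n\alpha$. Blocks are
the orbits of the group generated by the $s_\alpha$ with
$y^\alpha\in q^{(\alpha,\alpha)\bZ}$. Over $\bC$ and over $R$ they are therefore the
$W'$-orbits $\Lambda\subset\Xi$.
\item[(O2)] The projective cover $\sP_\Lambda$ of the antidominant simple module has a
Verma flag containing each $\Delta(\eta)$, $\eta\in\Lambda$, once. Projective modules
are determined by their Verma multiplicities. So are tilting modules, that is, modules
with both a Verma flag and a dual Verma flag.
\item[(O3)] If $M$ has a Verma flag and $M'$ a dual Verma flag, then
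$\Ext^{>0}(M,M')=0$, and $\Hom(M,M')$ is free of finite rank and commutes with base
change. Taking the coefficient between highest weight vectors identifies
$\Hom(\Delta(\eta),V\nabla(\eta'))$ with $V_{\eta-\eta'}\otimes R$.
\end{itemize}

The completion of $Z$ acting on the block $W'\xi$ is the ring of invariants in $R$ of
the stabiliser of $\epsilon q^{2\xi}$. An invariant $r$ acts on $\Delta(w\xi)$ by
$w(r)$. Taking $r=\xi$ gives a natural endomorphism $\zeta$ which acts on each
$\Delta(\eta)$ by $\eta$.

On the block $\Lambda$ put $\bV=\Hom(\sP_\Lambda,-)$. If $Q$ has a Verma flag, then
$Q_\bK$ is a sum of simple Verma modules. So $\bV Q$ is a free lattice in a
$\Lambda$-graded vector space over $\bK$, and $\Hom(Q_1,Q_2)_\bK$ is the space of
graded maps.

We need the structure over $R_\fp$, for a prime $\fp$ of height one. By (O1) the blocks
$\Sigma$ over $R_\fp$ are singletons, unless $\fp=(\alpha)$ for a positive
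$\alpha\in\Phi'$, when they are the orbits of $s_\alpha$. Let $\sP_\Sigma$ be the
component of $\sP_\Lambda\otimes R_\fp$ in $\Sigma$, and put
$\cZ_\Sigma=\End\sP_\Sigma$. If $\Sigma$ is a singleton then $\cZ_\Sigma=R_\fp$, and
every module with a Verma flag is a sum of copies of $\sP_\Sigma$.

\begin{lemma}\label{rankone}
Let $\Sigma=\{\eta^-,\eta^+\}$ with $\eta^-<\eta^+$. In the exact category of modules
over $R_\fp$ with a Verma flag in $\Sigma$, every object is a sum of copies of
$\Delta(\eta^\pm)$ and $\sP_\Sigma$. Of these, $\Delta(\eta^+)$ and $\sP_\Sigma$ are
the projective ones, and $\Delta(\eta^-)$ and $\sP_\Sigma$ the injective ones. We have
\[
\cZ_\Sigma=\{(a,a')\in R_\fp^2:a\equiv a'\bmod\alpha\}.
\]
The functor $\bV$ to graded lattices is fully faithful on injective objects. It is also
fully faithful on the tilting modules of any block over $R$.
\end{lemma}
\begin{pf}
Since $\zeta$ acts on $\Ext^1(\Delta(\eta^-),\Delta(\eta^+))$ both by $\eta^-$ and by
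$\eta^+$, this group is killed by $\alpha$. It is therefore isomorphic to the space of
homomorphisms $\Delta(\eta^-)\to\Delta(\eta^+)$ over the residue field, which has
dimension one. There are no other extensions between these Verma modules. This gives
the description of the objects and of $\cZ_\Sigma$, with $\sP_\Sigma$ the nonsplit
extension. Next, $\Hom(\sP_\Sigma,Q)=\bV Q$, and $\Hom(\Delta(\eta^-),Q)$ is its part
of degree $\eta^-$. This is full faithfulness over $R_\fp$. The last claim follows,
because a free $R$-module is the intersection of its localisations at height one
primes.
\end{pf}

Let $\xi\in\Xi$ be antidominant, and let $\cP$ be the partial flag variety of $G'$
given by its stabiliser, so that $\cP^T=W'\xi=\Lambda$. Let $u=s_1\cdots s_l$ be a
reduced word in $W'$. The Bott--Samelson variety $S$ consists of the sequences of Borel
subgroups $\sB=\sB_0,\sB_1,\ldots,\sB_l$ in which $\sB_{j-1}$ and $\sB_j$ are equal or
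in relative position $s_j$. The last term gives a map $p:S\to\cP$. Let $S_J\subset S$
be defined by $\sB_{j-1}=\sB_j$ for $j\in J$; this is the Bott--Samelson variety of a
subword. We tensor equivariant cohomology with $R$ whenever we compare it with
$R$-modules. Restriction to fixed points makes $H_T^*(S_J)$ a lattice graded by
$\cP^T$.

\begin{lemma}\label{resolution}
There is an exact sequence $0\to\Delta(u\xi)\to Q^0\to\cdots\to Q^l\to0$, with
$Q^i=\bigoplus_{|J|=i}Q^J$, in which each $Q^J$ is a summand of a module
$Y\Delta(\xi_0)$. We have $\bV Q^J\cong H_T^*(S_J)$, and the differential becomes the
signed sum of the restriction maps. Moreover $\bV(Q^\vee)\cong(\bV Q)^*$, naturally in
tilting modules $Q$.
\end{lemma}
\begin{pf}
Let $L$ be simple with extremal weight $\xi-\xi_0$. Let $\pi=\pr_\Lambda(L\otimes-)$ on
the block $\Lambda_0$, and let $\pi^*$ be its adjoint on both sides. For $w\in W'$ we
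have $|w\xi-\xi_0|\geq|\xi-\xi_0|$, with equality only if $w\xi=\xi$. Hence
$\pi\Delta(w\xi_0)=\Delta(w\xi)$, and $\pi^*\Delta(\eta)$ contains once each
$\Delta(w\xi_0)$ with $w\xi=\eta$. So $\pi^*\sP_\Lambda\cong\sP_{\Lambda_0}$ by (O2),
and $\bV\pi\cong\bV$. It thus suffices to construct the sequence for $\xi=\xi_0$.

Let $s$ be a simple reflection of $W'$, with root $\alpha$. Now take $\pi$ to be the
translation to an antidominant point of $\Xi$ whose stabiliser in $W$ is $\{1,s\}$.
Such points exist because $\langle P,\alpha^\vee\rangle=\bZ$. For $M$ with a Verma
flag, the unit of adjunction and the central action of $R$ on $\pi^*M$ give a natural
map
\[
R\otimes_{R^s}M\to\pi\pi^*M.
\]
We claim that it is an isomorphism. By exactness we may take $M=\pi\Delta(w\xi_0)$ with
$ws>w$. Both sides are then sums of two copies of $M$, and we must show that
$R\otimes_{R^s}R$ maps onto $\End(\pi^*M)$. The latter is a free $R$-subalgebra of
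$R^2$, and the image is $\{(a,a'):a\equiv a'\bmod w\alpha\}$. So surjectivity can fail
only if $\pi^*M$ is a sum of two Verma modules. Then, after reduction to $\bC$, the
space $\Hom(\pi^*M,\Delta(ws\xi_0))$ would have dimension two by (O1). By adjunction it
has dimension one, which proves the claim.

For $\theta_s=\pi^*\pi$ we obtain $\bV\theta_s\cong R\otimes_{R^s}\bV$. By the triangle
identity, the counit $\theta_s\to1$ becomes multiplication. For $ws>w$ the counit
generates $\Hom(\theta_s\Delta(w\xi_0),\Delta(w\xi_0))$, so it is surjective with
kernel $\Delta(ws\xi_0)$. Hence we may take
\[
Q^\bullet=(\theta_{s_l}\to1)\cdots(\theta_{s_1}\to1)\,\Delta(\xi_0),
\]
and use the standard presentation
$H_T^*(S)=R\otimes_{R^{s_l}}\cdots\otimes_{R^{s_1}}R$.

Finally, let $\sP=\sP_\Lambda$. Choose an $R$-linear form $\kappa$ on
$\Hom(\sP,\sP^\vee)$ whose reduction to $\bC$ is nonzero on the map that factors
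through the simple head. The pairing $(f,g)\mapsto\kappa(g^\vee f)$ gives a natural map
$\bV(Q^\vee)\to(\bV Q)^*$. Over $\bC$ this is a transformation of exact functors which
is bijective on simple modules, hence on all modules. Now apply Nakayama's lemma.
\end{pf}

The highest Verma factor of $Q^0$ is $\Delta(u\xi)$. So every tilting module is a
summand of some $Y\Delta(\xi_0)$.

\subsection{\sc comparison of intertwiners and hochschild chains}

Let $\cT$ be the category with the objects of $\cC$ in which $\cT(V,V')$ is the space
of natural transformations $VM\to V'M$, where $M$ ranges over all $U$-modules. Thus
$\cT(V,V')=\Hom_U(V,V'\cF)$. Composition of functors makes $\cT$ a rigid monoidal
category containing $\cC$, in which $f\otimes1_Y$ is $f$ evaluated at $YM$. We let
$z\in Z$ act on morphisms by $f\mapsto f\otimes z$, and call this the \emph{inner}
action. The \emph{outer} action is $f\mapsto z\otimes f$.

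\begin{lemma}\label{kostant}
The map $\cT(V,V')\otimes_Zk\to\Hom(VM,V'M)$ is bijective when $M$ is a simple Verma
module over $k=\bC$, or its deformation over $k=R$, or any $\Delta(\eta)_\bK$ over
$k=\bK$.
\end{lemma}
\begin{pf}
Both sides are free of the same rank, by (F3) and (O3). For $k=\bC$ the map is
injective by (F3), and Nakayama's lemma gives the case $k=R$. As a function of the
highest weight, the determinant of the map is therefore not identically zero. This
gives the last case.
\end{pf}

Put $\Theta_V=c_{M,V}c_{V,M}(\vartheta_V\otimes1)\in\cT(V,V)$. The ribbon axioms give
$\Theta_{VV'}=\Theta_V\otimes\Theta_{V'}$. Define
\begin{equation}\label{tau}
\tau_{V,V'}=c_{V,V'}(1_V\otimes\Theta_{V'})=(\Theta_{V'}\otimes1_V)c_{V',V}^{-1}
\in\cT(VV',V'V).
\end{equation}
It is natural for morphisms of $\cC$.

\begin{lemma}\label{flip}
Under (O3), composition with $\tau_{V,V'}$ on $\Hom(\Delta(\eta),VV'\nabla(\eta'))$ is
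\[
a\otimes a'\mapsto\epsilon^\beta q^{(\beta,\eta+\eta')}\exp(\beta)\;a'\otimes a,
\qquad a'\in V'_\beta.
\]
\end{lemma}
\begin{pf}
Write $\nabla=\nabla(\eta')$, so that
$\tau_{V,V'}=(\vartheta_{V'}\otimes1)c_{V\nabla,V'}(1\otimes c_{V',\nabla})$. The
$R$-matrix $\sum a_i\otimes b_i$ has $a_i\in U^{\geq0}$ and $b_i\in U^{\leq0}$. So
$c_{V',\nabla}$ multiplies the coefficient by the eigenvalue of $K_\beta$ on the
highest weight vector of $\nabla$.

Next, $c_{V\nabla,V'}$ is applied to a vector $e$ on which $U^{\geq0}$ acts by the
highest weight character $\psi$ of $\Delta(\eta)$. Writing $\mathsf S$ for the
antipode, we have $(a\otimes1)e=\psi(a_{(1)})(1\otimes\mathsf S^{-1}a_{(2)})e$ for
$a\in U^{\geq0}$. Hence the $R$-matrix acts on $e$ as
\[
1\otimes\Big(\sum\psi(a_i)b_i\Big)\Big(\sum b_j\mathsf S^{-1}a_j\Big).
\]
The first sum acts on $V'_\beta$ by $\psi(K_\beta)$. The second is Drinfeld's element
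$K_{2\rho}\vartheta^{-1}$. Multiplying these factors gives the formula.
\end{pf}

By (F3) and Lemma \ref{kostant}, a morphism of $\cT$ is determined by its effect on
these spaces. So Lemma \ref{flip} implies
\begin{equation}\label{cocycle}
\tau_{V,V'V''}=\tau_{V''V,V'}\,\tau_{VV',V''},\qquad\tau_{V,\bC}=1.
\end{equation}
Consequently $\A_*$, with rotation $\tau_{\A^{\otimes n},\A}$, is a paracyclic object
in the completion of $\cT$ under direct sums. The $(n+1)$-st power of the rotation is
$\Theta_{\A_n}$.

Given $(t,\nu)$, write $x_\pm=\epsilon q^{2\xi_\pm}$ with $\epsilon$ unitary and
$\xi_\pm$ real. Then $\nu=\xi_+-\xi_-$ and $t=\epsilon q^{\xi_++\xi_-}$. Comparing
Lemma \ref{flip} with (\ref{rot}), we get an isomorphism of paracyclic modules
\begin{equation}\label{compare}
\Hom(\Delta(\xi_+),\A_*\nabla(\xi_-))\otimes_R\bC\;\cong\;(\A_*)_\nu,
\end{equation}
where the right hand side is twisted by $\s_t$.

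\section{Twisted Hochschild homology}\label{s4}

For tilting modules $Q_1,Q_2$ over $R$, let $\cH_n(Q_1,Q_2)$ be the homology of the
complex $\Hom(Q_1,\A_*Q_2)$. We compute these groups first, and then use Lemma
\ref{resolution} and (\ref{compare}).

\subsection{$\cH_n$, $n\geq1$}

\begin{lemma}\label{cellular}
Let $k=\bC$ or $R$. Let $\cM$ be the $k$-linear category of the modules
$Y\Delta(\xi_0)\otimes_Rk$, and let $V\in\cC$. The Hochschild homology of $\cM$ with
coefficients in $(Q,Q')\mapsto\Hom(VQ,Q')$ vanishes in positive degrees. In degree zero
it is a direct sum, over the blocks, of free $k$-modules of finite rank.
\end{lemma}
\begin{pf}
We use the cellular filtration of \cite{ast}. In each block, $Q\in\cM$ has a finite
functorial filtration with quotients $\Delta(\eta)\otimes\Hom(Q,\nabla(\eta))^*$. By
(O3), the diagonal bimodule $\Hom(Q,Q')$ then has a filtration with quotients
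\[
\Hom(\Delta(\eta),Q')\otimes_k\Hom(Q,\nabla(\eta)).
\]
The coresolution $Q^\bullet$ of $\Delta(\eta)$ from Lemma \ref{resolution} and its dual
$Q_\bullet$ give projective resolutions of the two factors. So the derived tensor
product of this quotient with the coefficient bimodule is $\Hom(VQ^\bullet,Q_\bullet)$.
This complex computes $\Ext^*(V\Delta(\eta),\nabla(\eta))$, which by (O3) is
concentrated in degree zero and free of finite rank.
\end{pf}

\begin{prop}\label{vanish}
$\cH_n(Q_1,Q_2)=0$ for $n\geq1$.
\end{prop}
\begin{pf}
We may take $Q_i=Y_i\Delta(\xi_0)$. By Lemma \ref{kostant} the complex is
$\cT(Y_1,\A_*Y_2)\otimes_ZR$. Since $R$ is flat over $Z$ and $\cT$ is rigid, it
suffices to show that $\cT(V,\A_*)$ is exact in positive degrees for every $V$.

For $f:VY\to YV'$ in $\cC$, put $\hat f=(f\otimes1)(1\otimes\coev):V\to YV'Y^*$ and
\[
[f]=(1\otimes\ev)\,\tau_{V'Y^*,Y}^{-1}\,\hat f=(\ev\otimes1)\,\tau_{YV',Y^*}\,\hat f
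\;\in\cT(V,V').
\]
The two expressions agree by (\ref{cocycle}). The first, together with (F1), shows that
$f\mapsto[f]$ is a bijection from $\bigoplus_{Y\text{ simple}}\Hom_U(VY,YV')$ to
$\cT(V,V')$.

Now let $f:VY\to Y'V'$ and $g:Y'\to YV''$, and let $\check g:Y^*Y'\to V''$ be adjoint
to $g$. By naturality,
\[
[(f\otimes1)(1\otimes g)]=(1\otimes\check g)\,\tau_{V'Y^*,Y'}^{-1}\,\hat f,\qquad
[(g\otimes1)f]=(\check g\otimes1)\,\tau_{Y'V',Y^*}\,\hat f.
\]
So (\ref{cocycle}) gives
\begin{equation}\label{slide}
\tau_{V',V''}\,[(f\otimes1)(1\otimes g)]=[(g\otimes1)f].
\end{equation}
As $\cC$ is semisimple, composition followed by $[\;]$ identifies $\cT(V,\A_n)$ with
\[
\bigoplus_{Y_0,\ldots,Y_n\text{ simple}}
\Hom_U(VY_0,Y_n\A)\otimes\Hom_U(Y_1,Y_0\A)\otimes\cdots\otimes\Hom_U(Y_n,Y_{n-1}\A).
\]
Choose a simple Verma module $M$ over $\bC$ with parameter in $W\chi$. By Lemma
\ref{kostant}, $\Hom_U(Y,Y'\A)=\Hom(YM,Y'M)$. The faces $d_i$ with $i<n$ compose
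neighbouring factors, and by (\ref{slide}) the face $d_n$ composes the first and last
factors. So we have the Hochschild complex of the category of the modules $YM$, with
coefficients in $\Hom(V-,-)$. Since $\chi$ is regular, Lemma \ref{cellular} applies
with $\epsilon$, $\Xi$ and $\xi_0$ taken from $M$.
\end{pf}

\subsection{$\cH_0$ as a space of traces}

Let $\cN=\cN(Q_1,Q_2)$ be the quotient of $\bigoplus_{Y\in\cC}\Hom(YQ_1,YQ_2)$ by the
relations
\[
fg=gf\qquad\big(g\in\cT(Y,Y'),\ f:Y'Q_1\to YQ_2\big).
\]
The representation ring $\bC[P]^W$ acts on $\cN$, with $L$ acting by
$f\mapsto1_L\otimes f$. Let $\fm\subset\bC[P]^W$ be the maximal ideal of $\chi^{-1}$.

\begin{lemma}\label{fourier}
$\cH_0(Q_1,Q_2)\cong\cN/\fm\cN$, naturally in $Q_1$ and $Q_2$.
\end{lemma}
\begin{pf}
To $f:YQ_1\to YQ_2$ attach $\phi_f=(1\otimes f)(\coev'\otimes1):Q_1\to Y^*YQ_2$. By
(F1), the map $f\mapsto\iota_Y\phi_f$ identifies $\Hom(Q_1,\cF Q_2)$ with the quotient
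by the above relations for $g$ in $\cC$.

We compute the image of the boundary $m-m\tau_{\cF,\cF}$. Let $V=L^*L$ and
$\gamma=c_{Y^*,V}^{-1}\otimes1_Y$. From (\ref{tau}) and (\ref{cocycle}),
\[
\tau_{V,Y^*Y}=(1_{Y^*}\otimes c_{V,Y})\,\Gamma\,\gamma,\qquad
\Gamma=\Theta_{Y^*}\otimes1_V\otimes\Theta_Y.
\]
By (\ref{product}), the pullbacks of $m$ and $m\tau$ along $\iota_L\otimes\iota_Y$ are
therefore $\iota_{LY}\gamma$ and $\iota_{LY}\Gamma\gamma$. The map $\gamma$ is
invertible. Since $(\Theta_{Y^*}\otimes\Theta_Y)\coev'=\coev'$, we have
\[
\Gamma\phi_f=\phi_{gfg^{-1}}\qquad
\text{for }f:LYQ_1\to LYQ_2,\quad g=1_L\otimes\Theta_Y.
\]
So the boundaries are spanned by the elements $f-gfg^{-1}$. By (F1), $\cT$ is generated
as a linear category by $\cC$ and these $g^{\pm1}$. Hence the zeroth homology for the
algebra $\cF$ is $\cN$. By (\ref{product}), multiplication by $z_L$ sends $f$ to
$1_L\otimes f$. Now divide by $\fm_\chi$ and use (F2).
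\end{pf}

Over $\bK$ the space $\cN$ is easy to compute. Replace $Q_i$ by $\Delta(\eta_i)_\bK$.
If $\eta_1\neq\eta_2$, the relations with $g=1_Y\otimes z$, $z\in Z$, kill everything.
If $\eta_1=\eta_2$, then by Lemma \ref{kostant} we obtain the trace group of a split
semisimple category whose simple objects are indexed by $\Xi$. Traces over multiplicity
spaces thus give a natural isomorphism
\begin{equation}\label{trace}
\tr:\cN_\bK\;\cong\;\Hom(Q_1,Q_2)_\bK\otimes\bC[\Xi].
\end{equation}
It takes the action of $\bC[P]^W$ to multiplication on $\bC[\Xi]$. It takes the block
projections of the modules $YQ_i$ to the projections
$\pr_\Lambda:\bC[\Xi]\to\bC[\Lambda]$.

Let $\Omega\subset W$ be a subgroup preserving $\Xi$, and put
$o_\lambda=\sum_{w\in W}[w\lambda]\in\bZ[P]^W$. Given $\xi,\eta\in\Xi$, for
$\xi'\in\Xi$ outside finitely many proper affine subspaces we have
\begin{equation}\label{generic}
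\pr_{\Omega\eta}\;o_{\eta-\xi'}\;\pr_{\Omega\xi'}\;o_{\xi'-\xi}\,[\xi]
=\sum_{w\in\Omega,\ w\xi=\xi}[w\eta].
\end{equation}
Indeed, $\xi+w(\xi'-\xi)=w_1\xi'$ then forces $w=w_1$ and $w\xi=\xi$, while
$w\xi'+w_2(\eta-\xi')\in\Omega\eta$ forces $w_2=w$.

\begin{lemma}\label{free}
$\cN$ is a free $R$-module.
\end{lemma}
\begin{pf}
As $R$ is local, we may take $Q_i=Y_i\Delta(\xi_0)$. Write $\cN=\bigoplus_y\cN_y$
according to the generalised central character $y$ of $YQ_i$. Let $\hat Z_y$ be the
completion of $Z$ at $y$. Then $R=\hat Z_{x_0}$, where $x_0=\epsilon q^{2\xi_0}$.

Suppose first that $y$ is regular. By Lemma \ref{kostant}, $\cN=\cN'\otimes_ZR$, where
$\cN'$ is the quotient of $\bigoplus_Y\cT(YY_1,YY_2)$ by the same relations. Duality in
$\cT$ exchanges the inner and outer actions of $Z$. In particular each $\cT(V,V')$ is
finite over $Z$ for either action. So $\cN_y$ is the component at $x_0$, for the inner
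action, of $\hat Z_y\otimes_Z\cN'$, where the tensor product uses the outer action.

Duality and adjunction give
\[
\cT(YY_1,Y'Y_2)\cong\cT(VY'^*,Y^*),\qquad V=Y_1^{**}Y_2^*,
\]
naturally in $Y,Y'\in\cT$. This takes the outer action to the inner one. Hence
$\hat Z_y\otimes_Z\cN'$ is the zeroth homology in Lemma \ref{cellular}, for the
deformation of a simple Verma module with central character $y$. Its block summands are
stable under both actions. So $\cN_y$ is a direct sum of
$\hat Z_y\hat\otimes\hat Z_{x_0}$-modules that are finite and free over $\hat Z_y$.
Being finitely generated, they are also finite over $\hat Z_{x_0}$. They have depth
$\dim T$, so they are free over the regular local ring $\hat Z_{x_0}=R$.

Now let $y$ be arbitrary, and let $M=\Delta(\xi)\otimes_R\bC$ be simple with central
character $y$. An idempotent $e\in\cT(L,L)\otimes_Z\hat Z_y$ defines a map
$\cN_y\to\cN$ by $f\mapsto e(1_L\otimes f)$. By the relations in $\cN$, this map
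depends only on the isomorphism class of $(L,e)$, and it is additive in that class.
Isomorphisms lift from $\bC$ to $\hat Z_y$. So by Lemma \ref{kostant} the class is
determined by the tilting module $e(LM)$, and hence by its Verma multiplicities.

The maps $f\mapsto\pr_y(1_{L'}\otimes\pr_{y'}(1_L\otimes f))$ are of this form. Apply
(\ref{generic}) with $\eta=\xi$ and $\Omega=\{w:w\epsilon=\epsilon,\ w\Xi=\Xi\}$, whose
orbits on $\Xi$ are the fibres of the central character. It shows that a positive
multiple of the identity of $\cN_y$ factors through some $\cN_{y'}$ with $y'$ regular.
So $\cN_y$ is free.
\end{pf}

Let $\cN_0=\pr_{\Lambda_0}\cN$. It does not involve $\chi$, and by Lemma \ref{free} it
is a free lattice in $\Hom(Q_1,Q_2)_\bK\otimes\bC[\Lambda_0]$.

\begin{prop}\label{H0}
$\cH_0(Q_1,Q_2)\cong\cN_0^{\oplus[W:W']}$, naturally in $Q_1$ and $Q_2$. In particular
it is zero if $Q_1$ and $Q_2$ lie in different blocks.
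\end{prop}
\begin{pf}
By Lemma \ref{free}, (\ref{trace}) is injective on $\cN$. For $\Omega=W'$, the
operators in (\ref{generic}) are $W'$-linear, and they span all $W'$-linear maps
$\bC[\Lambda]\to\bC[\Lambda']$ between blocks. So all such maps preserve $\cN$. Since
$\bC[\Lambda_0]$ is the regular representation, $\cN_0$ is a right $\bC W'$-module and
\[
\cN=\cN_0\otimes_{\bC W'}\bC[\Xi].
\]
As $\chi$ is regular, $\bC[\Xi]/\fm\bC[\Xi]$ is a sum of $|W|$ lines which $W'$
permutes freely. It is thus a free $\bC W'$-module of rank $[W:W']$. Now apply Lemma
\ref{fourier}.
\end{pf}

It remains to describe $\cN_0$ at each prime $\fp$ of height one. The definition of
$\cN$ makes sense over $R_\fp$ and is additive. So let $Q_1,Q_2$ be indecomposable
injective objects in a block $\Sigma$ over $R_\fp$, and let $\Sigma'\subset\Lambda_0$
be a block over $R_\fp$. Let $H\subset\Hom(Q_1,Q_2)_\bK$ consist of the degree
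preserving parts of all $R_\fp$-linear maps $\bV Q_1\to\bV Q_2$.

\begin{lemma}\label{local}
The $\Sigma'$-component of $\tr\cN(Q_1,Q_2)$ is $H\otimes\cZ_{\Sigma'}$, with one
exception. If $\Sigma=\{\eta^-,\eta^+\}$ and $Q_1=Q_2=\Delta(\eta^-)$, it is $R_\fp^2$.
\end{lemma}
\begin{pf}
This component is spanned by the traces of the maps $\theta Q_1\to\theta Q_2$, where
$\theta=\pr_{\Sigma'}(Y\otimes-)$. The functor $\theta$ and its adjoint preserve
projective and injective objects. By Lemma \ref{rankone}, it follows that
$\bV\theta=\cB\otimes_{\cZ_\Sigma}\bV$, where $\cB=\bV\theta\sP_\Sigma$ is a
$(\cZ_{\Sigma'},\cZ_\Sigma)$-bimodule that is free on each side. Moreover, the maps in
question are all the $\cZ_{\Sigma'}$-linear maps. A summand
$\cZ_{\Sigma'}\otimes_{R_\fp}\cZ_\Sigma$ of $\cB$ contributes exactly
$H\otimes\cZ_{\Sigma'}$ to the traces. This settles the case $|\Sigma|=1$.

Let $\Sigma=\{\eta^\pm\}$ and $\Sigma'=\{\omega^\pm\}$, and write $\cZ$ for the common
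ring $\cZ_\Sigma=\cZ_{\Sigma'}$. We have
\[
\theta\Delta(\eta^-)\cong\sP_{\Sigma'}^{\,i}\oplus\Delta(\omega^-)^j,\qquad
i=\dim Y_{\omega^+-\eta^-},\quad i+j=\dim Y_{\omega^--\eta^-}.
\]
Lifting generators gives a bimodule map $(\cZ\otimes\cZ)^i\to\cB$. By Nakayama's lemma
it is a split injection of right modules. It splits as a bimodule map too, because
$\cZ\otimes\cZ$ is a Frobenius algebra over $R_\fp$. The complement is free of rank $j$
on each side, and over $\bK$ its $(\omega^+,\eta^-)$-component is zero. Counting ranks,
so is its $(\omega^-,\eta^+)$-component. Its two $\cZ$-actions therefore agree, and
\[
\cB\cong(\cZ\otimes\cZ)^i\oplus\cZ^j.
\]
Clearly $i>0$ for suitable $Y$. If $Y$ is simple with extremal weight $\omega^--\eta^-$
then $j=1$, since $|\omega^+-\eta^-|>|\omega^--\eta^-|$.

A summand $\cZ$ contributes the pairs $(fe_-,fe_+)$, where $f\in\Hom(Q_1,Q_2)$ and
$e_\pm$ are the projections on the two degrees. In the exceptional case $H=R_\fp$, and
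the pair $(1,0)$ together with $\cZ$ spans $R_\fp^2$. For $Q_1=Q_2=\sP_\Sigma$ we have
$H=\cZ\cdot(e_--e_+)/\alpha$, so $(e_-,e_+)\in H\otimes\cZ$. Composing with $f$ shows
that these pairs add nothing whenever one of the $Q_i$ is $\sP_\Sigma$.
\end{pf}

\subsection{$\cH_0$ as equivariant cohomology}

Let $p:S\to\cP$ and $p:S'\to\cP$ be Bott--Samelson varieties of arbitrary words, and
put
\[
\bar X=\bar X(S,S')=\{(g,a,a')\in C\times S\times S':g\,p(a)=p(a')\}.
\]
The group $\sB$ acts on $\bar X$, by conjugation on the first factor.

\begin{lemma}\label{pure}
The equation defining $\bar X$ is transverse, so $\bar X$ is smooth. Moreover
$H_T^*(\bar X)$ is free over $H_T^*(\mathrm{pt})$, and $H^j(\bar X)$ is pure of weight
$j$.
\end{lemma}
\begin{pf}
Moving $a'$ by $\sB$ and $g$ by conjugation gives the tangent directions in $\cP$ that
come from $\mathrm{Lie}\,\sB+(1-\mathrm{Ad}\,g)\,\mathrm{Lie}\,G'$. The orthogonal
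complement of this space consists of nilpotent elements centralising $g$. It is zero,
since $g$ is regular semisimple. This proves transversality.

Next put
\[
\tilde X=\{(g,a,a')\in G'\times S\times S':(g^{-1}\chi g,a,a')\in\bar X\}/\sB.
\]
This variety is smooth, and it is closed in the projective variety
$G'\times_\sB(S\times S')$. The torus $T$ acts on it from the left, and the quotient
stacks $[T\backslash\tilde X]$ and $[\bar X/\sB]$ are isomorphic over the classifying
stack of $G'$. So $H_T^*(\bar X)\cong H_T^*(\tilde X)$ is pure, and finite and free
over $H_{G'}^*(\mathrm{pt})$. It is then a maximal Cohen--Macaulay module over
$H_T^*(\mathrm{pt})$, hence free. Therefore $H^*(\bar X)$ is its reduction modulo
$H_T^{>0}(\mathrm{pt})$, and is pure.
\end{pf}

Suppose that $(\bV Q_1)^*\cong H_T^*(S)$ and $\bV Q_2\cong H_T^*(S')$ as graded
lattices. Then $\Hom_R(\bV Q_1,\bV Q_2)=H_T^*(S\times S')$, and taking the degree
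preserving part is restriction to $S^T\times_\cP S'^T$. Identify $w\xi_0\in\Lambda_0$
with $w\chi\in C^T$. Then $\Hom(Q_1,Q_2)_\bK\otimes\bC[\Lambda_0]$ is the space of
$\bK$-valued functions on
\[
\bar X^T=C^T\times(S^T\times_\cP S'^T).
\]

\begin{prop}\label{geom}
Inside this space, $\cN_0(Q_1,Q_2)=H_T^*(\bar X)$.
\end{prop}
\begin{pf}
Both lattices are free, so it suffices to compare them at each prime $\fp$ of height
one. By the localisation theorem we may replace each variety by its fixed locus under
the identity component of the common kernel of the characters in $\fp$. If $\fp$
contains no root of $\Phi'$, these loci are finite, and both lattices consist of all
$R_\fp$-valued functions.

Let $\fp=(\alpha)$, and let $G_\alpha\subset G'$ be the centraliser of
$(\ker\alpha)^\circ$. The fixed components of $C$ are the $G_\alpha$-classes
$C_\alpha\cong G_\alpha/T$ through the pairs $\{w\chi,s_\alpha w\chi\}$. They
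correspond to the blocks $\Sigma'\subset\Lambda_0$, and
$H_T^*(C_\alpha)_\fp=\cZ_{\Sigma'}$. The fixed components of $\cP$ are points and
projective lines, and they correspond to the blocks $\Sigma$.

Now consider a fixed sequence $\sB_0,\ldots,\sB_l$ in $S$. Given $\sB_{j-1}$, the line
of choices for $\sB_j$ is of one of two kinds. Either it is fixed pointwise, and
$\sB_j\cap G_\alpha$ is arbitrary. Or it has two fixed points, both with
$\sB_j\cap G_\alpha=\sB_{j-1}\cap G_\alpha$. Hence each fixed component of $S$ is a
product $(\bP^1)^k\times D$, on which $p$ is the projection to $D$. Here $D$ is either
a whole fixed component of $\cP$, or the $(\sB\cap G_\alpha)$-fixed point of a
one-dimensional component. The same holds for $S'$, with factors $D'$.

By the K\"unneth formula, the factors $(\bP^1)^k$ contribute the same multiplicities to
both lattices. By Lemma \ref{rankone}, the lattices $H_T^*(D)_\fp$ and $H_T^*(D')_\fp$
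correspond to indecomposable summands of $Q_1$ and $Q_2$. So we must compare Lemma
\ref{local} with the equivariant cohomology of
\[
X_\alpha=\{(g,a,a')\in C_\alpha\times D\times D':ga=a'\},
\]
where $D$ and $D'$ lie in the same component of the fixed locus of $\cP$.

If $D'$ is the whole component, then $X_\alpha$ projects isomorphically to
$C_\alpha\times D$. So $H_T^*(X_\alpha)_\fp$ is the image of
$H_T^*(C_\alpha\times D\times D')_\fp$, which is $H\otimes\cZ_{\Sigma'}$. The same
argument applies if $D$ is the whole component. Otherwise we are in the exceptional
case of Lemma \ref{local}. Then $X_\alpha=C_\alpha\cap\sB$ consists of two disjoint
affine lines, which gives $R_\fp^2$.
\end{pf}

\subsection{$HH_n^{\s_t}(\A)$}

With the notation of the introduction, choose reduced words for $u$ and $v$, with
Bott--Samelson varieties $S$ and $S'$. Number all their letters by
$1,\ldots,\ell(u)+\ell(v)$. For a set $J=J_1\sqcup J_2$ of letters, put
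$\bar X_J=\bar X(S_{J_1},S'_{J_2})$. By Lemma \ref{pure}, the $\bar X_{\{j\}}$ form a
divisor with normal crossings in $\bar X$, and its intersections are the $\bar X_J$.
Since $u$ and $v$ are shortest in their cosets, its complement is $X$. Define
\[
\cK_n=\bigoplus_{|J|=n}H^*(\bar X_J),\qquad d=\sum_j\pm g_j:\cK_n\to\cK_{n-1}.
\]
Here $g_j$ is the Gysin map from $\bar X_J$ to $\bar X_{J\setminus\{j\}}$, taken with
the sign $(-1)^{\#\{i\in J:\,i<j\}}$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Let $Q^\bullet$ be the coresolution of $\Delta(\xi_+)$ from Lemma \ref{resolution}, and
let $Q_\bullet$ be the dual of the coresolution of $\Delta(\xi_-)$. There are maps of
total complexes
\begin{equation}\label{zigzag}
\Hom(\Delta(\xi_+),\A_*\nabla(\xi_-))\longleftarrow\Hom(Q^\bullet,\A_*Q_\bullet)
\longrightarrow\cH_0(Q^\bullet,Q_\bullet).
\end{equation}
They are quasi-isomorphisms, by (O3) and Proposition \ref{vanish} respectively. All
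three are bounded below complexes of free $R$-modules, so the maps remain
quasi-isomorphisms after reduction to $\bC$. By (\ref{compare}), the left hand side
then computes $HH_*^{\s_t}(\A)_\nu$. By Proposition \ref{H0}, the right hand side is
independent of $\chi$, and it is zero unless $\xi_-\in W'\xi_+$.

In the remaining case, Lemma \ref{resolution} and Poincar\'e duality on the
Bott--Samelson varieties allow us to apply Proposition \ref{geom} to each term. The
differentials come from the transposes of restriction maps. On functions on fixed
points, they therefore multiply by the normal weight of a divisor of $S_{J_1}$ or
$S'_{J_2}$ and extend by zero. By transversality these are the equivariant Gysin maps
of the $\bar X_J$. So the reduction of the right hand side of (\ref{zigzag}) is
$(\cK,d)^{\oplus[W:W']}$.

Finally, $(\cK,d)$ is the first page of the spectral sequence of mixed Hodge structures
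\cite{de}
\[
E_1^{-n,i}=\bigoplus_{|J|=n}H^{i-2n}(\bar X_J)(-n)\;\Rightarrow\;H^{i-n}(X).
\]
By Lemma \ref{pure}, $E_1^{-n,i}$ is pure of weight $i$. So the sequence degenerates at
the second page, and $E_2^{-n,i}=\gr_iH^{i-n}(X)$.\hfill$\Box$

\begin{thm}\label{top}
For every $t\in T$ we have $HH_n^{\s_t}(\A)=0$ for $n>2N$. Moreover:
\begin{enumerate}
\item If $\s_t=\smod\,\s_{q^{2\lambda}}$ with $\lambda\in P$ dominant, then
$HH_{2N}^{\s_t}(\A)\cong\bC$.
\item For all other $t$, $HH_{2N}^{\s_t}(\A)=0$.
\end{enumerate}
More generally, suppose that $x_-\in W'x_+$ and that $x$ has trivial stabiliser in
$W'$. Then the highest nonzero group of weight $\nu$ lies in degree $\ell(u)+\ell(v)$.
It has dimension $[W:W_{u,v}]$, where $W_{u,v}$ is generated by the simple reflections
of $W'$ that occur in $u$ or $v$.
\end{thm}
\begin{pf}
We begin with the last statement, for which $\cP=G'/\sB$. If $J$ contains all letters,
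then $\bar X_J=C\cap\sB$ is a disjoint union of affine spaces, one through each
$w\chi$. So the top term of $\cK$ is the space of functions on $W'$.

If one letter $s_\alpha$ is removed from $J$, then $\bar X_J$ is the intersection of
$C$ with a minimal parabolic subgroup. It retracts onto the union of the classes
$C_\alpha$. The two lines of $C_\alpha\cap\sB$ are fibres of the two projections
$G_\alpha/T\to\bP^1$, so their classes in $H^2(C_\alpha)$ are nonzero. Their sum is
zero, since it is pulled back from the class of a divisor in $G_\alpha$, which has
finite Picard group. So the kernel of this Gysin map consists of the functions
invariant under $w\mapsto s_\alpha w$. The top homology of $\cK$ therefore has
dimension $[W':W_{u,v}]$, as required.

We always have $\ell(u)+\ell(v)\leq2N$. Equality means that $\Phi'=\Phi$, that $x$ is
regular, and that $u=v$ is the longest element of $W$. This holds exactly when $\nu=0$
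and $t^\alpha\in q^{(\alpha,\alpha)\bZ_{>0}}$ for all simple roots $\alpha$. The latter
says that $\s_t=\s_{q^{2(\rho+\lambda)}}$ with $\lambda$ dominant.
\end{pf}

In case 1, the variety $X$ for weight zero is the product of an affine space and the
intersection of $C$ with the big cell. At the other extreme, suppose that no $t^\alpha$
lies in $q^\bZ$. Then $\Phi'$ is empty for every $\nu$, and the homology is
$\bC^{|W|}$, in degree zero.

\section{Twisted cyclic homology of the quantum conjugacy classes}\label{s5}

We may assume that $x_-\in W'x_+$, since otherwise all groups of weight $\nu$ vanish.
For the word $u=s_1\cdots s_l$, with simple roots $\alpha_j$, put
\[
\beta_j=s_1\cdots s_{j-1}\alpha_j,\qquad m_j=\langle\xi_+,\beta_j^\vee\rangle.
\]
These are positive integers, because $u$ is shortest in its coset. For the letters of
$v$, define $\beta_j$ in the same way and put $m_j=-\langle\xi_-,\beta_j^\vee\rangle$.
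Let $r_j$ be restriction from $\bar X_J$ to $\bar X_{J\cup\{j\}}$, for $j\notin J$.
With the same signs as for $d$, put
\[
\delta=\sum_j\pm m_jr_j:\cK_n\to\cK_{n+1}.
\]
Homotopies of this kind on Rouquier complexes are used by Gorsky and Hogancamp
\cite{gh}. Their link splitting argument also suggests the proof of Theorem
\ref{periodic}(2).

\begin{thm}\label{mixed}
The weight $\nu$ part of the $\s_t$-twisted mixed complex of $\A$ is quasi-isomorphic
to $(\cK,d,\delta)^{\oplus[W:W']}$. Thus $HC_*^{\s_t}(\A)_\nu$ is the sum of $[W:W']$
copies of the homology of the complex with terms $\bigoplus_{i\geq0}\cK_{n-2i}$ and
differential $d+\delta$.
\end{thm}
\begin{pf}
The endomorphism $\zeta$ acts on $H_T^*(S)$ as multiplication by a class of degree two,
and
\[
\zeta-\xi_+=\sum_{j\leq l}m_j[S_{\{j\}}].
\]
Indeed, the divisor classes and the constants span $H_T^2(S)$, and the coefficients are
found by evaluating at the fixed points that lie on at most one divisor. So the signed
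sum of the Gysin maps of the $S_J$, with coefficients $m_j$, is a homotopy of square
zero from $\zeta-\xi_+$ to $0$ on $\bV Q^\bullet$. By Lemma \ref{rankone} it lifts to
$Q^\bullet$. In the same way we get a homotopy for $\xi_--\zeta$ on $Q_\bullet$.

Normalise the complexes in (\ref{zigzag}) and reduce them to $\bC$. On the middle
complex, let $\delta$ be the sum of the two homotopies. Let $z$ be the difference of
the actions of $\zeta$ on $Q^\bullet$ and on $Q_\bullet$. Then $d\delta+\delta d=z$ and
$\delta^2=0$, and $d,\delta$ anticommute with $b,B$. The operator $z$ is nilpotent and
commutes with all four.

If $\eta$ and $\eta'$ lie in one block, then $\epsilon^{\eta-\eta'}=1$ and
$|\eta|=|\eta'|$. So Lemma \ref{flip}, applied over $\bK$ before the reduction, shows
that $\Theta=\exp z$. By (\ref{bB}), the operators
\[
b+d,\qquad B+\frac{\exp z-1}{z}\,\delta
\]
make the middle complex a mixed complex. The left arrow of (\ref{zigzag}) kills the
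image of $\delta$, so it is a map of mixed complexes to $((\A_*)_\nu,b,B)$. The right
arrow kills the image of $B$, and $z=0$ on $\cH_0$ by (\ref{trace}). So it is a map of
mixed complexes for the operator $\delta$ on its target. Under Proposition \ref{geom}
the transposes of the Gysin maps become the restrictions $r_j$, which gives the result.
\end{pf}

\begin{thm}\label{periodic}
Let $t\in T$ be arbitrary.
\begin{enumerate}
\item For $\nu\neq0$, the periodicity operator vanishes on $HC_*^{\s_t}(\A)_\nu$, and
\[
\dim HC_n^{\s_t}(\A)_\nu=\sum_{i=0}^n(-1)^{n-i}\dim HH_i^{\s_t}(\A)_\nu.
\]
\item For $n\geq2N$, $HC_n^{\s_t}(\A)$ is $\bC^{|W|}$ if $n$ is even, and zero if $n$
is odd.
\end{enumerate}
\end{thm}
\begin{pf}
On the free $R$-module $\bigoplus_JH_T^*(\bar X_J)$ we have $d\delta+\delta d=-\nu$.
Hence $(d+\mathsf u\delta)^2=-\mathsf u\nu$ for a variable $\mathsf u$. If $\nu\neq0$,
choose a basis, differentiate this matrix identity in a direction on which $\nu$ takes
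the value $-1$, and reduce to $\bC$. This shows that $\mathsf u$, which acts as the
periodicity operator, is null-homotopic. Connes' exact sequence now gives (1). It also
shows that $HC_n^{\s_t}(\A)_\nu$ embeds in $HH_{n+1}^{\s_t}(\A)_\nu$, which is zero for
$n\geq2N$.

Let $\nu=0$. Then $u=v$, and we take $S=S'$. For $n\geq2N$ we need the homology of the
$\bZ/2$-graded complex $(\cK,d+\delta)$. Regrade $\cK$ by $|J_2|-|J_1|$. Then
$d+\delta$ is the sum of an operator of degree $1$ and the operator
\[
d'=\sum_{j\leq l}\pm m_jr_j+\sum_{j>l}\pm g_j
\]
of degree $-1$. It suffices to show that the homology of $d'$ is $\bC^{|W'|}$, in
degree zero.

The nonzero factors $m_j$ can be removed by rescaling. Let $\jmath$ be the inclusion of
the open stratum of $S$. Then $(\cK,d')$ is the first page of the weight spectral
sequence for the cohomology of $\bar X$ with coefficients in the pullback of
$\jmath_!\bC\boxtimes R\jmath_*\bC$. So we must show that this cohomology is pure, of
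total dimension $|W'|$.

As in Lemma \ref{pure}, we compute it equivariantly on $\tilde X$. This variety
consists of two sequences $\sB_0,\ldots,\sB_l$ and $\sB_0,\ldots,\sB_l'$ with a common,
arbitrary first term, such that $\chi\,p(\sB_l)=p(\sB_l')$. Here $p$ also denotes the
projection $G'/\sB\to\cP$. Push forward along the proper map that remembers only
$(\sB_l,\sB_l')$. By base change we obtain the restriction of the convolution of the
standard sheaf for $u^{-1}$ with the costandard sheaf for $u$. These two sheaves are
inverse under convolution (see \cite{rou}), so the result is $\bC(-l)[-2l]$ on the
diagonal.

The equivariant cohomology is therefore $H_T^{*-2l}(p^{-1}(\cP^T))(-l)$. The variety
$p^{-1}(\cP^T)$ is smooth and projective, with $|W'|$ fixed points. So this module is
pure, and free of rank $|W'|^2$ over $H_{G'}^*(\mathrm{pt})$. The last step of Lemma
\ref{pure} shows that the ordinary cohomology is pure of dimension $|W'|$.
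\end{pf}

\section{The Podle\'s quantum spheres}\label{s6}

Let $\fg=\mathfrak{sl}_2$, with positive root $\alpha$. Then $\A(\chi)$ is generated by
\[
A=q^{-1}K_\alpha,\qquad B^*=E,\qquad B=q^{-1}(q-q^{-1})^2FK_\alpha.
\]
Put $c=\chi^{\alpha/2}$ and $d=-c^{-1}$. Fixing the value of the Casimir element gives
the relations $BA=q^2AB$, $AB^*=q^2B^*A$ and
\[
B^*B=cd+(c-d)A-A^2,\qquad BB^*=cd+q^2(c-d)A-q^4A^2
\]
of the Podle\'s sphere $\A(c,d)$. Regularity of $\chi$ is the condition $c+d\neq0$ of
\cite{had}. Up to rescaling, every sphere with $cd\neq0$ arises in this way. Our $\s_t$
multiplies $B$ by $\lambda=t^{-\alpha}$. Theorem \ref{main} gives the following.

\begin{enumerate}
\item Let $\nu=0$ and $\lambda\notin\{q^{-2},q^{-4},\ldots\}$. Then $u=v=1$, and the
homology is $\bC^2$, in degree zero.
\item Let $\nu=0$ and $\lambda\in\{q^{-2},q^{-4},\ldots\}$. Then $\cK$ is
\[
H^*(C\cap\sB)\to H^*(C)^{\oplus2}\to H^*(C\times\bP^1).
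\]
The first map has rank one. The image of the second is the ideal generated by the point
class of $\bP^1$. So $HH_0$, $HH_1$, $HH_2$ have dimensions $2$, $1$, $1$.
\item A weight $\nu\neq0$ occurs only for $\lambda=1$. Then
$X\cong\bC^\times\times\bC$, and $HH_0$ and $HH_1$ are one-dimensional in that weight.
\end{enumerate}

In degrees $0$ and $2$ this recovers Proposition 4.1 and Theorem 4.6 of \cite{had} for
these spheres and twists. In degree $1$ some of our dimensions are smaller than those
listed in Proposition 4.2 of the preprint version of \cite{had}, whose proof produces
spanning sets. The cyclic groups deduced from that list change accordingly: by Theorem
\ref{periodic}, $HC_{2n}^{\s_t}(\A)\cong\bC^2$ for all $n\geq1$ and all $t$.

\end{document}
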